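\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\sm}{\setminus}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\d}{\partial}
\renewcommand{\phi}{\varphi}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Compact singularities of meromorphic mappings]{Compact singularities
of equidimensional meromorphic mappings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivashkovich and Shiffman showed that a compact singularity of a meromorphic
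map from a Stein three-fold to a compact complex three-fold reduces to
finitely many points, each of which is detected in homology. We give a short
proof that uses only classical results. It works in every dimension $n\ge 3$.
\end{abstract}

\maketitle

\section*{Introduction}

By the theorems of Hartogs and E. E. Levi, holomorphic and meromorphic
functions on a Stein manifold of dimension $n\ge2$ extend across every compact
set with connected complement. For a meromorphic map into a compact complex
manifold $X$, the outcome depends on $X$. Extension holds if $X$ is K\"ahler
(Ivashkovich \cite{Iv-1}) or if $\dim X<n$ (Chazal \cite{Ch}). It can fail
when $\dim X=n$: the projection of $\C^n\sm\{0\}$ onto the Hopf manifold
$(\C^n\sm\{0\})/(z\sim 2z)$ is not meromorphic at the origin. Ivashkovich and
Shiffman \cite{IS} proved that in dimension three all compact singularities
resemble this one. Their theorem is the case $n=3$ of the following.

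\begin{theo}\label{main}
Let $M$ be a Stein manifold and $X$ a compact complex manifold, both of
dimension $n\ge3$. Suppose that $K\subset M$ is compact, $M\sm K$ is
connected, and $f:M\sm K\to X$ is meromorphic. Then $f$ extends to a
meromorphic map $\hat f:M\sm A\to X$, where $A\subset K$ is a finite set with
the following property. If $B$ is a coordinate ball about $a\in A$ and
$\overline B\cap A=\{a\}$, then $\hat f(\d B)\ne0$ in $H_{2n-1}(X,\R)$.
\end{theo}

The sphere $\d B$ may contain points of indeterminacy. As usual, the cycle
$\hat f(\d B)$ is obtained by taking the boundary of the preimage of $B$ in
the graph of $\hat f$ and projecting it to $X$. The analogous statement for
$n=2$ is due to Ivashkovich \cite{Iv-3}. The case $n>3$ was conjectured in
\cite{IS}; see also \cite[\S3.4]{Iv-4}.

The proof in \cite{IS} treats degenerate maps by Chazal's theorem and puts the
others in general position. It then uses the two-dimensional theorem,
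Grauert's blowing-down theorem, the continuity principle of \cite{Iv-3} (which
rests on spaces of noncompact cycles), and extension theorems for
$dd^c$-closed currents. We need none of these steps. We do keep the plan of
\cite{Iv-2,Iv-3,IS}: study the Gauduchon volume $\mu$ of the slices of $f$,
confine the singularities to a polar set, and then measure them by a period.
Three observations make the plan short.

\begin{enumerate}
\item[1)] Any Hermitian form $\om$ on $X$ satisfies
$dd^c\om^j\le C\om^{j+1}$. By Stokes' theorem, $\mu$ therefore controls the
whole volume of the graph of a slice.
\item[2)] Countably many slices can be ignored. For the others, the
continuity principle comes down to the vanishing of Laurent coefficients.
\item[3)] If the period vanishes, an auxiliary polynomial bounds the number
of preimages of a point, and the graph has finite volume.
\end{enumerate}

Some of the devices are borrowed. Lemma~\ref{countable} is a variant of
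Ivashkovich's lemma on meromorphic families of analytic sets
\cite[\S2.4]{Iv-1}. The truncated plurisubharmonic functions of \S3 come from
the extension theory of currents \cite{Sib,DEE}. Neji \cite{Ne} recently
applied that theory to the mixed volumes of a graph near an isolated
singularity, under sign conditions on $X$. The comparison of two volume forms
in Lemma~\ref{volume} is familiar from value distribution theory, and playing
an auxiliary polynomial against a Lelong number is an idea from Bombieri
\cite{Bo}.

The first case of the corollary below follows by Poincar\'e duality, as in
\cite{IS}. The second is part of Proposition~\ref{finite}.

\begin{cor}
The map $f$ of Theorem~\ref{main} extends meromorphically to $M$ if
$H^1(X,\R)=0$, or if $X$ carries a nonzero holomorphic $1$-form.
\end{cor}

\section{Reductions}

The manifold $M$ is connected, and we may assume that $X$ is connected too.
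Fix a Hermitian form $\om$ on $X$, a smooth strictly plurisubharmonic (psh)
exhaustion $\rho\ge1$ of $M$, and a number $c$ with
$K\subset L:=\{\rho\le c\}$. We normalize $dd^c=\frac i\pi\d\bar\d$ and put
$\be=dd^c\rho$. Volumes in $M\times X$ are measured with $\om+\be$. Functions
and forms on $M$ or $X$ keep their names when pulled back to $M\times X$ or to
a desingularized graph.

Besides basic facts on analytic sets and positive currents \cite{Chi,De} and
resolution of singularities, we use the following standard results.

\begin{enumerate}
\item[a)] (Bishop; see \cite[\S15.5]{Chi}.) A sequence of analytic sets of
pure dimension $p$ with locally bounded volumes has a subsequence that
converges, locally in the Hausdorff sense, to an analytic set of pure
dimension $p$ or to the empty set.

\item[b)] (Bishop, Skoda, El Mir; see \cite{EM} and \cite[\S18.3]{Chi}.) Let
$\psi\in L^1_\loc$ be psh, with $P=\{\psi=-\infty\}$ closed. If a
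pure-dimensional analytic subset of the complement of $P$ has locally finite
volume near $P$, then its closure is analytic.

\item[c)] (See \cite[Theorem 3.2.12]{Ho}.) On a connected complex manifold, a
family of psh functions is bounded in $L^1_\loc$ if it is locally uniformly
bounded above and its maxima on some fixed compact set are bounded below.

\item[d)] (Gauduchon \cite{Ga}.) There is a strictly positive
$(n-1,n-1)$-form $\Om$ on $X$ with $dd^c\Om=0$. For any such $\Om$, each of
the operators $u\mapsto dd^cu\wedge\Om$ and $u\mapsto dd^c(u\Om)$ maps
$C^\infty(X,\R)$ onto the smooth real $2n$-forms of integral zero. (They are
adjoint elliptic operators of index zero. The kernel of the first is $\R$ by
the maximum principle, hence so is that of the second.)

\item[e)] Let $N'$ be an open subset of a complex manifold $N$ that meets
every component of $N$. Let $Z\subset N\times X$ be analytic of pure dimension
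$\dim N$, and suppose that over $N'$ it is the graph of a meromorphic map.
Then this map extends meromorphically to $N$. (By Remmert's theorem, each
irreducible component of $Z$ meeting $N'\times X$ projects onto a component of
$N$. The union of these components is one-sheeted over $N'$, hence over $N$.)
\end{enumerate}

Theorem~\ref{main} reduces to two propositions.

\begin{prop}\label{polar}
Let $f$ be as in Theorem~\ref{main} and let $h$ be a nonconstant holomorphic
function on $M$. Then there are a subharmonic function
$\phi\not\equiv-\infty$ on $\C$, with $S=\{\phi=-\infty\}$ compact, and a
meromorphic map $M\sm h^{-1}(S)\to X$ that agrees with $f$ outside $L$.
\end{prop}

\begin{prop}\label{finite}
Let $\psi\not\equiv-\infty$ be psh on $M$, with $P=\{\psi=-\infty\}$ closed,
and let $A\subset P$ be compact and totally disconnected. Suppose that
$f:M\sm A\to X$ is meromorphic and extends meromorphically across no point of
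$A$. Then $A$ is finite, and $f(\d B)\neq0$ in $H_{2n-1}(X,\R)$ for every ball
$B$ as in Theorem~\ref{main}. If $X$ carries a nonzero holomorphic $1$-form,
then $A$ is empty.
\end{prop}

To deduce the theorem, apply Proposition~\ref{polar} to functions
$h_1,\dots,h_l$ that separate the points of $M$. We obtain closed pluripolar
sets $P_i=h_i^{-1}(S_i)$ and meromorphic maps $f_i$ on $M\sm P_i$. A closed
pluripolar set is nowhere dense and disconnects no domain. By the identity
theorem, $f,f_1,\dots,f_l$ therefore agree on the overlaps of their domains,
and they define an extension of $f$ to the complement of
$K\cap P_1\cap\dots\cap P_l$. This compact set embeds in
$S_1\times\dots\times S_l$, so it is totally disconnected, as compact polar
subsets of $\C$ are. Local extensions across its points are unique, so they
fit together. Let $A$ be the set of those points across which there is no
extension, and apply Proposition~\ref{finite} with $\psi=\phi_1\circ h_1$.

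\section{Proof of Proposition \ref{polar}}

Write $M_\la=h^{-1}(\la)$. Since $\rho$ has no local maximum on $M_\la$, it is
unbounded on each connected component of $M_\la$ and of $M_\la\sm L$. The same
then holds for $h^{-1}(V)$ and $h^{-1}(V)\sm L$, for any open $V\subset\C$.
Thus a meromorphic map on $h^{-1}(V)$ that equals $f$ where $\rho$ is large is
unique, and it equals $f$ outside $L$. Consequently there is a largest open
set $V=W$ for which such a map exists. The set $S=\C\sm W$ lies in $h(L)$, so
it is compact.

Let $Y$ be a desingularization of the graph of the extended map over
$h^{-1}(W)\cup(M\sm L)$, and let $Y_\la$ be the divisor of $h-\la$ on $Y$. By
(c), the functions $\log|h-\la|$ are bounded in $L^1_\loc(Y)$ as long as $\la$
stays bounded in $\C$. Hence the currents $[Y_\la]=dd^c\log|h-\la|$ have
bounded mass on each compact subset of $Y$. Fix a smooth
$\chi:M\to[0,1]$ with compact support and with $\chi=1$ on $\{\rho\le c+1\}$.
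Note that $d\chi$ has compact support in $Y$. With $\Om$ as in (d), set
$$\mu(\la)=\int_{Y_\la}\chi\,\Om\ \ge0\,,\qquad \la\in W\,.$$

\begin{lem}\label{harmonic}
There is a locally bounded function $p$ on $\C$ such that $p-\mu$ is harmonic
on $W$.
\end{lem}

\begin{proof}
Since $dd^c\Om=0$, the form $\nu=dd^c(\chi\Om)$ has compact support in $Y$.
Hence $p(\la)=\int_Y\log|h-\la|\,\nu$ is locally bounded on $\C$. Let
$\kappa\in C_0^\infty(W)$ equal $1$ on a disk $V$. Then $\kappa(h)\chi\Om$ has
compact support in $Y$, so for $\la\in V$,
$$p(\la)-\mu(\la)=\int_Y\log|h-\la|\,
\big(\nu-dd^c(\kappa(h)\chi\Om)\big)\,.$$
The form in parentheses has compact support and vanishes on $h^{-1}(V)$.
Therefore the integral is harmonic on $V$.
\end{proof}

Let $\Ga$ be the graph of $f$ over $M\sm L$. Denote by $E$ the set of regular
values $\la\in S$ of $h$ for which $\Ga\cap\{h=\la\}$ coincides, over
$M\sm L$, with the graph $\Ga_\la$ of a meromorphic map $M_\la\to X$.

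\begin{lem}\label{slices}
With at most countably many exceptions, every point $\la_0\in\d W$ at which
$\mu$ does not tend to $+\infty$ belongs to $E$.
\end{lem}

\begin{proof}
For $\la$ in a bounded part of $W$, put
$a_j=\int_{Y_\la}\chi\,\om^j\wedge\be^{n-1-j}$. For $0\le j\le n-2$, Stokes'
theorem gives
\begin{equation}\label{aj}
a_j=\int_{Y_\la}\rho\,dd^c(\chi\om^j)\wedge\be^{n-2-j}\le C(a_{j+1}+1)\,,
\end{equation}
with $C$ independent of $\la$. Indeed, $dd^c\om^j\le C\om^{j+1}$ on the
compact manifold $X$, and the terms containing derivatives of $\chi$ are
supported in a fixed compact subset of $Y$. Since $a_{n-1}\le C\mu(\la)$, the
slice $\{h=\la\}$ of the graph has volume at most $C(\mu(\la)+1)$ over
$\{\rho<c+1\}$.

Now let $\la_k\to\la_0$ with $\mu(\la_k)$ bounded. By (a), a subsequence of
the corresponding slices converges over $\{\rho<c+1\}$ to an analytic set
$Z\subset\{h=\la_0\}$ of pure dimension $n-1$. As $h$ is an open map on $\Ga$,
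the set $Z$ agrees with $Z'=\Ga\cap\{h=\la_0\}$ where $c<\rho<c+1$.

We exclude the critical values of $h$. We also exclude the values of $h$ on
those irreducible components of $\Ga\cap(I_f\times X)$ on which it is
constant, where $I_f$ is the indeterminacy set. Both sets of values are
countable. For any other $\la_0$, no component of $Z'$ lies over $I_f$, so
$Z'$ is the graph of a meromorphic map on $M_{\la_0}\sm L$. Applying (e) to
$Z\cup Z'$, we get $\la_0\in E$.
\end{proof}

\begin{lem}\label{countable}
The set $E$ is at most countable.
\end{lem}

\begin{proof}
Suppose not. The compact subsets of $\{\rho\le c+1\}\times X$ form a separable
space in the Hausdorff metric. Hence there are distinct
$\la_0,\la_1,\ldots\in E$ such that $\la_k\to\la_0$ and
$\Ga_{\la_k}\to\Ga_{\la_0}$ over $\{\rho\le c+1\}$. We may assume that
$\la_0=0$. We shall show that $0\in W$, which contradicts $E\subset S$.

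Call $q\in\Ga_0$ {\it good\/} if some neighborhood $U$ of $q$ in $M\times X$
contains an analytic subset $G$ of pure dimension $n$ such that
\begin{equation}\label{good}
G\cap\{h=\la_k\}=\Ga_{\la_k}\cap U\quad
\text{for $k=0$ and for all large $k$}\,.
\end{equation}
Goodness is an open condition, and points with $\rho>c$ are good, with
$G=\Ga$. So the other points of $\Ga_0$, which we call {\it bad}, form a
compact subset of $L\times X$.

The germ of $G$ at $q$ is unique. To see this, let $G'$ be a second choice and
let $G_1$ be an irreducible component of $G$ at $q$. The function $h$ is
nonconstant, hence open, on $G_1$. Thus $G_1\cap G'$ contains infinitely many
disjoint hypersurfaces $G_1\cap\{h=\la_k\}$ of $G_1$ accumulating at $q$, and
so $G_1\subset G'$. By uniqueness, the germs along any compact set of good
points are represented by a single set $G$ satisfying (\ref{good}) in a
neighborhood of it.

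Near a point $q\in\Ga_0\cap(L\times X)$, we use coordinates
$(h,w,y)\in\C\times\C^{n-1}\times\C^n$ centered at $q$ for which $q$ is
isolated in $\Ga_0\cap\{w=0\}$. Take a small product of balls
$U=\De\times B'\times B''$ such that $\Ga_0$ misses
$\overline\De\times\overline{B'}\times\d B''$. Then $\Ga_{\la_k}$ misses this
set for large $k$ as well. So $w$ makes $\Ga_0\cap U$ and $\Ga_{\la_k}\cap U$
finite branched coverings of $B'$.

\smallskip\noindent{\sl Step 1.} {\it If all points of $\Ga_0\cap U$ above a
circle $\{|w_1|=r,\ w'=0\}\subset B'$ are good, where $w=(w_1,w')$, then $q$
is good.}

\smallskip
Take $G$ along the compact set of these points. For small $\ep$, the part of
$G$ near this set is a branched covering, say with $d$ sheets, of
$$R=\{|h|<\ep,\ r-\ep<|w_1|<r+\ep,\ |w'|<\ep\}\,.$$
Its fibers define a holomorphic map $\Phi:R\to\Sym^d\C^n$. We regard the
symmetric power as a closed algebraic subset of an affine space.

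Let $k$ be large. By (\ref{good}) and the convergence
$\Ga_{\la_k}\to\Ga_0$, the slice $\{h=\la_k\}$ of the covering is the entire
part of $\Ga_{\la_k}\cap U$ above $R$. It has $d$ sheets, because the branch
locus can contain only finitely many of the hypersurfaces $\{h=\la_k\}$. Hence
$\Ga_{\la_k}\cap U$ is $d$-sheeted over $B'$, and it extends
$\Phi(\la_k,\cdot)$ holomorphically to $B'$.

Expand $\Phi$ in a Laurent series in $w_1$. The coefficients of the negative
powers vanish on $\{h=\la_k\}$ for all large $k$, so they vanish identically.
Thus $\Phi$ extends to $\{|h|<\ep,\ |w_1|<r+\ep,\ |w'|<\ep\}$, and by the
identity theorem its values remain in $\Sym^d\C^n$. The set
$\{(h,w,y):y\in\Phi(h,w)\}$ is analytic of pure dimension $n$. Near $q$ it
satisfies (\ref{good}) for large $k$, and hence, in the limit, for $k=0$.

\smallskip\noindent{\sl Step 2.} {\it All bad points lie over the
indeterminacy set $I\subset M_0$ of the map with graph $\Ga_0$.}

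\smallskip
Otherwise, choose a holomorphic function $g$ on $M$ that vanishes on $I$ and
is nonzero at some bad point. Then $\tau=\rho+\log|g|$ attains a finite
maximum on the bad set, at a point $q$ that is not over $I$. Near $q$, the set
$\Ga_0$ is a manifold on which $\tau$ is smooth and strictly psh. In local
coordinates on $\Ga_0$ centered at $q$,
$$\tau(w)=\tau(q)+\operatorname{Re}\ell(w)+H(w)+o(|w|^2)\,,$$
where $H$ is a positive definite Hermitian form and $\ell$ is a holomorphic
polynomial of degree at most $2$ with $\ell(0)=0$. The set $\{\ell=0\}$ is
either smooth at $0$ or a cone. Since $\dim\Ga_0\ge2$, it contains a smooth
complex curve through $0$. On this curve $\tau>\tau(q)$ in a punctured
neighborhood of $q$, so the points there are good. Choose the coordinates
$(h,w,y)$ so that $\Ga_0=\{h=0,\ y=0\}$ and the curve is the $w_1$-axis.
Step~1 shows that $q$ is good, a contradiction.

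\smallskip\noindent{\sl Step 3.} {\it There are no bad points.}

\smallskip
Let $q$ be bad, and take any $U$ as above. Since
$\dim\Ga_0\cap(I\times X)\le n-2$, the bad points in $U$ project into a proper
analytic subset of $B'$. A generic line through $0$ meets this subset in a
discrete set, so it contains a small circle about $0$ that avoids the subset.
After a unitary change of $w$, Step~1 again shows that $q$ is good.

\smallskip
We now have a single set $G$ in a neighborhood of the compact set
$\Ga_0\cap\{\rho\le c+1\}$. It has the same germ as $\Ga$ at each point of
this set with $\rho>c$. Shrink the neighborhood slightly and take a
sufficiently small disk $V$ about $0$. By compactness and (\ref{good}), the
part of $G$ in $\{h\in V,\ \rho<c+1\}$ is closed there, and it coincides with
$\Ga$ where $\rho>c+\frac12$. We glue it to $\Ga\cap\{\rho>c+\frac12\}$ and
apply (e) with $N=h^{-1}(V)$. This gives $V\subset W$.
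\end{proof}

By Lemmas \ref{slices} and \ref{countable}, $\mu$ tends to $+\infty$ at all
points of $\d W$ outside an at most countable set $\{s_j\}\subset\d W$. Put
$$\phi(\la)=p(\la)-\mu(\la)+\sum_j2^{-j}\log|\la-s_j|\quad\text{on }W\,,
\qquad\phi=-\infty\quad\text{on }S\,.$$
By Lemma~\ref{harmonic}, $\phi$ is harmonic on $W$. Since $p$ is locally
bounded and $\mu\ge0$, it tends to $-\infty$ at every point of $\d W$. Hence
$\phi$ is subharmonic on $\C$, and Proposition~\ref{polar} is proved.\qed

\section{Proof of Proposition \ref{finite}}

In this section $Y$ is a desingularization of the graph of $f$ over $M\sm A$,
and $F:Y\to X$ is the projection. The manifold $Y$ is connected. A
{\it piece\/} is a subset $A'$ that is open and closed in $A$. A
{\it cutoff\/} for $A'$ is a smooth function $\chi:M\to[0,1]$ with compact
support that equals $1$ near $A'$ and $0$ near $A\sm A'$. The forms $d\chi$
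and $\nu=dd^c(\chi\Om)$ then have compact support in $Y$.

Let $u$ be a locally bounded psh function on $M$ that vanishes near $A$. Then
$\supp u\cap\supp\chi$ is compact in $Y$, so for every smooth
$(n-1,n-1)$-form $\Xi$ on $Y$,
\begin{equation}\label{green}
\int_Y\chi\,dd^cu\wedge\Xi=\int_Yu\,dd^c(\chi\,\Xi)\,.
\end{equation}

\begin{lem}\label{volume}
Let $\chi$ be a cutoff for a piece $A'$, and let
$b_j=\int_Y\chi\,\om^j\wedge\be^{n-j}$. Then:

{\rm 1)} $b_0,\dots,b_{n-1}$ are finite;

{\rm 2)} if $\int_Y\chi\,\sigma<\infty$ for some smooth $2n$-form
$\sigma\ge0$ on $X$ with $\sigma\not\equiv0$, then $A'=\emptyset$.
\end{lem}

\begin{proof}
1) The psh functions $v_k=\max(\rho+\psi/k,\,0)$ vanish near $A$, are locally
uniformly bounded on $M$, and tend to $\rho$ almost everywhere on $Y$. In
particular $dd^cv_k\to\be$ weakly on $Y$. Since $d\chi$ has compact support in
$Y$, formula (\ref{green}) gives
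\begin{equation}\label{vk}
\int_Y\chi\,dd^cv_k\wedge\Xi=\int_Y\chi\,v_k\,dd^c\Xi+O(1)
\qquad(k\to\infty)\,.
\end{equation}
Taking $\Xi=\Om$, we see that $\int_Y\chi\,dd^cv_k\wedge\Om$ is bounded. By
lower semicontinuity of mass, $b_{n-1}<\infty$. Taking
$\Xi=\om^j\wedge\be^{n-1-j}$ and using $dd^c\om^j\le C\om^{j+1}$, we obtain in
the same way
\begin{equation}\label{bj}
b_j\le C(b_{j+1}+1)\,,\qquad 0\le j\le n-1\,.
\end{equation}
This proves (1).

2) Scale $\sigma$ so that $\int_X\sigma=\int_X\om^n$. By (d),
$\om^n-\sigma=dd^c(\xi\Om)$ for some smooth real function $\xi$ on $X$. Apply
(\ref{vk}) with $\Xi=\xi\Om$. The left side is bounded, because $\xi$ is
bounded. Hence
$$\int_Y\chi\,v_k\,\om^n=\int_Y\chi\,v_k\,\sigma+O(1)=O(1)\,,$$
and $b_n<\infty$ by Fatou's lemma. So the graph of $f$ has finite volume over
a neighborhood of $A'$. By (b), applied to $P\times X$, its closure is
analytic there. By (e), $f$ extends across $A'$, which must therefore be
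empty.
\end{proof}

Define the {\it flux\/} of a piece $A'$ by
$$m(A')=\int_Y\nu=\int_Yd\chi\wedge d^c\Om\,.$$
The two integrands differ by $d(d^c\chi\wedge\Om)$, so the integrals are
equal. Two cutoffs for $A'$ differ by a function with compact support in $Y$.
By Stokes' theorem, $m(A')$ is thus independent of $\chi$, and $m$ is additive
on disjoint pieces. For the same reason we may replace $\chi$ by the
characteristic function of $\{\chi>t\}$, where $t\in(0,1)$ is a regular value
of $\chi$ on $Y$, or by that of a ball $B$ as in Theorem~\ref{main} if
$A'=\{a\}$. This gives
\begin{equation}\label{period}
m(A')=-\int_{F(\Sigma)}d^c\Om\,,\qquad
m(\{a\})=-\int_{f(\d B)}d^c\Om\,,
\end{equation}
where $\Sigma=\d\{\chi>t\}$ is a compact oriented real hypersurface in $Y$.

\begin{lem}\label{flux}
Every nonempty piece has positive flux.
\end{lem}

\begin{proof}
Suppose that $m(A')\le0$. The compact set $F(\Sigma)$ has measure zero, so
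there are concentric coordinate balls $B_1\subset B_2$ in $X$, of radii $1$
and $2$, with $\overline B_2\cap F(\Sigma)=\emptyset$. After composing $\chi$
with a smooth step function that rises from $0$ to $1$ in a small interval
about $t$, we may assume that $\chi$ takes only the values $0$ and $1$ on
$F^{-1}(B_2)$.

Let $x\in B_1$ be a regular value of $F$, and let $y_1,\dots,y_N$ be distinct
points of $F^{-1}(x)$ at which $\chi=1$. It suffices to bound $N$
independently of $x$. Indeed, Sard's theorem and a change of variables then
give $\int_Y\chi\,\sigma<\infty$ for $\sigma$ supported in $B_1$, so that
$A'=\emptyset$ by Lemma~\ref{volume}. The constants $C$ below do not depend
on $x$ or $N$.

Fix a holomorphic map $g:M\to\C^2$ under which the image of some compact
subset of $Y$ contains the closed unit ball. Let $d=\lceil\sqrt{2N}\,\rceil$.
Since $\binom{d+2}2>N$, there is a nonzero polynomial $Q$ on $\C^2$ of degree
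at most $d$ that vanishes at all the $g(y_i)$. Normalize it so that
$\max|Q|=1$ on the closed unit ball, and put $u=\log|Q\circ g|$. Bernstein's
inequality gives $u/d\le\log^+|g|$, and $u/d\ge0$ somewhere on a fixed compact
subset of $Y$. By (c),
$$\int_Yu\,\nu\le Cd\,.$$
The psh functions $u_k=\max(u+\psi/k,\,-k)$ tend to $u$ in $L^1_\loc(Y)$, and
$u_k+k$ vanishes near $A$. By (\ref{green}),
$$\int_Y\chi\,dd^cu_k\wedge\Om=\int_Yu_k\,\nu+k\,m(A')\le Cd+o(1)\,.$$
The current $\chi\,dd^cu_k$ has compact support in $Y$. Its image
$T_k=F_*(\chi\,dd^cu_k)$ is thus a positive $(1,1)$-current on $X$ of mass at
most $Cd+o(1)$. It is closed on $B_2$, since $d\chi=0$ on $F^{-1}(B_2)$. By
Lelong's monotonicity theorem, for $r<1$,
\begin{equation}\label{mass}
\limsup_{k\to\infty}\|T_k\|\big(B(x,r)\big)\le Cd\,r^{2n-2}\,.
\end{equation}

For small $r$, the map $F$ has local inverses $e_1,\dots,e_N$ on $B(x,r)$,
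with $e_i(x)=y_i$ and with disjoint images. On this ball
$T_k\ge\sum_idd^c(u_k\circ e_i)$. The $i$-th term converges to the divisor of
$Q\circ g\circ e_i$, which passes through $x$ and so has mass at least
$r^{2n-2}/C$. Comparing with (\ref{mass}), we find
$N\le C\lceil\sqrt{2N}\,\rceil$. Hence $N$ is bounded.
\end{proof}

As in \cite{IS}, finiteness will come from a uniform lower bound for the flux.
Such a bound does not follow from (\ref{period}) alone, since a finitely
generated subgroup of $\R$ can be dense. We obtain it by choosing $\Om$
suitably.

\begin{lem}\label{integer}
If $X$ has no nonzero holomorphic $1$-form, then $\Om$ can be chosen so that
$d^c\Om$ has integer periods.
\end{lem}

\begin{proof}
Let $\mathcal V$ be the space of smooth real $dd^c$-closed $(n-1,n-1)$-forms
on $X$. It is enough to show that $\Xi\mapsto[d^c\Xi]$ maps $\mathcal V$ onto
$H^{2n-1}(X,\R)$. We can then make $[d^c\Om]$ rational by a small perturbation
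of $\Om$ in $\mathcal V$, and clear denominators.

Let $\theta$ be a closed real $1$-form with $\int_X\theta\wedge d^c\Xi=0$ for
all $\Xi\in\mathcal V$. By Poincar\'e duality, we must show that $\theta$ is
exact. The form $d^c\theta$ has type $(1,1)$, and
$\int_Xd^c\theta\wedge\Xi=0$ for all $\Xi\in\mathcal V$, in particular for
$\Xi=\Om$. Using the first operator in (d), we can add an exact form to
$\theta$ so that $d^c\theta\wedge\Om=0$. Using the second, we can write every
real $(n-1,n-1)$-form as $\Xi+\xi\Om$, with $\Xi\in\mathcal V$ and $\xi$ a
function. Therefore $d^c\theta=0$. Together with $d\theta=0$, this shows that
$\theta^{1,0}$ is holomorphic. Hence $\theta=0$.
\end{proof}

We can now finish the proof of Proposition~\ref{finite}.

\smallskip\noindent{\sl Case 1.} {\it $X$ carries a holomorphic $1$-form
$\eta\ne0$.}

\smallskip
The form $f^*\eta$ extends holomorphically across the indeterminacy set, which
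has codimension at least two. It then extends across $A$ by Hartogs' theorem,
since $T^*M$ is a direct summand of a trivial bundle. If $\chi$ is a cutoff
for $A$, we thus have $i\eta\wedge\bar\eta\le C\be$ on $\supp\chi\subset Y$.
So $\sigma=i\eta\wedge\bar\eta\wedge\Om$ satisfies
$\int_Y\chi\,\sigma\le Cb_{n-1}<\infty$, and $A=\emptyset$ by
Lemma~\ref{volume}.

\smallskip\noindent{\sl Case 2.} {\it $X$ carries no such form.}

\smallskip
Choose $\Om$ as in Lemma~\ref{integer}. By (\ref{period}) and
Lemma~\ref{flux}, each nonempty piece has flux at least $1$. If $A$ has at
least $k$ points, then it splits into $k$ nonempty pieces, because it is
compact and totally disconnected. Hence $A$ has at most $m(A)$ points.
Finally, for $a\in A$ the closed form $d^c\Om$ has the nonzero period
$-m(\{a\})$ on $f(\d B)$. So this cycle is nonzero in $H_{2n-1}(X,\R)$.\qed

\section{Generalizations and open questions}

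In \S2, the hypothesis $\dim X=n$ serves only to provide $\Om$.
Proposition~\ref{polar} therefore holds for a compact $X$ of any dimension
that carries a strictly positive $dd^c$-closed $(n-1,n-1)$-form, that is, for
the compact manifolds in the class $\mathcal G_{n-1}$ of \cite{Iv-3,IS}.

The inequalities (\ref{bj}) need no hypothesis on the compact manifold $X$.
Applied with $\psi=\log|z|$, they show that a meromorphic map $f$ from a
punctured ball in $\C^n$ to $X$ extends across the center as soon as
$f^*\om^n$ is integrable near it. This answers \cite[Question~8.2]{Ne}.

The conjecture in \cite[\S3]{IS} also concerns Hartogs figures whose slices
depend on several parameters, and we do not treat these. The proof of
Lemma~\ref{countable} relies on the fact that a convergent sequence is a set
of uniqueness in one variable. It would be interesting to know whether the
estimate (\ref{aj}), combined with the continuity principle of \cite{Iv-3},
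yields the conjecture in that generality.

\begin{thebibliography}{DEE}

\bibitem[Bo]{Bo} E. Bombieri, {\it Algebraic values of meromorphic maps},
Invent. Math. {\bf 10} (1970), 267--287.

\bibitem[Ch]{Ch} F. Chazal, {\it Un th\'eor\`eme de prolongement
d'applications m\'eromorphes}, Math. Ann. {\bf 320} (2001).

\bibitem[Chi]{Chi} E. M. Chirka, {\it Complex Analytic Sets}, Kluwer, 1989.

\bibitem[DEE]{DEE} K. Dabbek, F. Elkhadhra and H. El Mir, {\it Extension of
plurisubharmonic currents}, Math. Z. {\bf 245} (2003), 455--481.

\bibitem[De]{De} J.-P. Demailly, {\it Complex Analytic and Differential
Geometry}, open content book, 2012.

\bibitem[EM]{EM} H. El Mir, {\it Sur le prolongement des courants positifs
ferm\'es}, Acta Math. {\bf 153} (1984), 1--45.

\bibitem[Ga]{Ga} P. Gauduchon, {\it Le th\'eor\`eme de l'excentricit\'e
nulle}, C. R. Acad. Sci. Paris S\'er. A {\bf 285} (1977), 387--390.

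\bibitem[Ho]{Ho} L. H\"ormander, {\it Notions of Convexity}, Birkh\"auser,
1994.

\bibitem[Iv-1]{Iv-1} S. Ivashkovich, {\it The Hartogs-type extension theorem
for meromorphic maps into compact K\"ahler manifolds}, Invent. Math.
{\bf 109} (1992), 47--54.

\bibitem[Iv-2]{Iv-2} S. Ivashkovich, {\it Spherical shells as obstructions
for the extension of holomorphic mappings}, J. Geom. Anal. {\bf 2} (1992).

\bibitem[Iv-3]{Iv-3} S. Ivashkovich, {\it Extension properties of meromorphic
mappings with values in non-K\"ahler complex manifolds}, Ann. of Math.
{\bf 160} (2004), 795--837; arXiv:math/9704219.

\bibitem[Iv-4]{Iv-4} S. Ivashkovich, {\it Extra extension properties of
equidimensional holomorphic mappings: results and open questions},
arXiv:0810.4588.

\bibitem[IS]{IS} S. Ivashkovich and B. Shiffman, {\it Compact singularities of
meromorphic mappings between complex 3-dimensional manifolds}, Math. Res.
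Lett. {\bf 7} (2000); arXiv:math/0003103.

\bibitem[Ne]{Ne} F. Neji, {\it Extension of meromorphic correspondences across
a point: volume criteria and slice areas}, arXiv:2612.42140.

\bibitem[Sib]{Sib} N. Sibony, {\it Quelques probl\`emes de prolongement de
courants en analyse complexe}, Duke Math. J. {\bf 52} (1985), 157--197.

\end{thebibliography}

\end{document}
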